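# Every countable group of positive reals is the scaling group of a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levitin proved that every finitely generated subgroup of $\mathbb R_{>0}$ is the scaling group of a bounded-degree graph. His proof uses the quasi-isometric rigidity of Sol and its higher-rank analogues. We give a short proof from the definitions, by attaching finite paths to the Cayley tree of a free group. The same argument realizes every countable subgroup, by a tree of maximum degree 3.

## 1. Introduction

Let $X$ be a uniformly discrete metric space of bounded geometry (UDBG), such as the vertex set of a connected graph of bounded degree. For $S\subset X$, let $\partial_rS$ be the set of points within distance $r$ of both $S$ and $X\setminus S$. A quasi-isometry $f\colon X\to X$ is *$\kappa$-scaling*, where $\kappa>0$, if there are constants $C,r$ such that

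$$\bigl|\,|f^{-1}(S)|-\kappa|S|\,\bigr|\le C\,|\partial_rS|\qquad\text{for all finite }S\subset X. \tag{1}$$

The *scaling group* $\operatorname{Sc}(X)$ is the set of all $\kappa$ for which such an $f$ exists. It was introduced by Genevois and Tessera [GT], building on work of Block–Weinberger [BW], Whyte [W] and Dymarz [Dy].

**Previous results.** The scaling group is all of $\mathbb R_{>0}$ for non-amenable graphs, for lattices in Carnot groups and in Sol, and for solvable Baumslag–Solitar groups. For various lamplighter groups it is trivial or generated by finitely many primes. See [Dy, GT], and [Du1, Du2] for more recent work. The general realization theorem is due to Levitin.

> **Theorem (Levitin [L]).** Every finitely generated subgroup of $\mathbb R_{>0}$ is the scaling group of an amenable UDBG space. The space can be taken bi-Lipschitz equivalent to a graph whose degree is bounded in terms of the number of generators.

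For $n$ generators, Levitin attaches flats to a net in a solvable Lie group $\mathbb R^{2n}\rtimes\mathbb R^{2n-1}$. His proof relies on the description of the quasi-isometries of these groups by Eskin–Fisher–Whyte [EFW] and Peng [P], on the quasi-flats theorem of Kleiner–Leeb [KL] and Eskin–Farb [EF], and on a series of estimates comparing Haar measure with counting measure. I know of no other proof in the literature.

**What is new.** We give an elementary proof of a stronger statement.

> **Theorem.** For every countable subgroup $\Gamma\le\mathbb R_{>0}$ there is an infinite amenable tree $X$ of maximum degree $3$ with $\operatorname{Sc}(X)=\Gamma$.

This contains Levitin's theorem, with a degree bound independent of $\Gamma$. The proof consists of two short lemmas about trees and a limit argument. It uses no Lie groups and no rigidity theorems, and it treats any number of generators at once. None of the results cited above is needed.

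**The idea.** Take a homomorphism $\varphi$ from a free group onto $\Gamma$, and attach to each group element $x$ a path, or *tooth*, of length $\lfloor\varphi(x)\rfloor$. Translating the group and stretching the teeth realizes every factor in $\Gamma$. Conversely, a $\kappa$-scaling quasi-isometry matches long teeth with long teeth, and the ratios of their lengths give elements of $\Gamma$ converging to $\kappa$. The Lipschitz condition allows only finitely many quotients of consecutive ratios, so the ratios are eventually equal to $\kappa$.

Two devices are adapted from [L]: comparing growth rates to tell a space from the pieces attached to it, and counting preimages one interval at a time. The idea that non-amenability absorbs bounded counting errors comes from [BW, W].

## 2. Conventions and the construction

We identify a connected bounded-degree graph $X$ with its vertex set, equipped with the path metric $d$. For such graphs the definitions simplify in two standard ways.

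First, a map $f\colon X\to X$ is a quasi-isometry if and only if it is Lipschitz and has a Lipschitz *coarse inverse* $g$, meaning that $fg$ and $gf$ move points a bounded distance. (Additive constants can be absorbed into Lipschitz constants, since distinct vertices are at distance at least $1$.) The fibres of $f$ and $g$ then have bounded diameter, and hence bounded size.

Second, let $e(S)$ be the number of edges joining $S$ to its complement. The ends of these edges lie in $\partial_rS$ when $r\ge1$, and every point of $\partial_rS$ is within distance $r$ of such an end. Since degrees are bounded, (1) is equivalent to the existence of a constant $C$ with

$$\bigl|\,|f^{-1}(S)|-\kappa|S|\,\bigr|\le C\,e(S)\qquad\text{for all finite }S\subset X. \tag{2}$$

**The construction.** Let $F$ be the free group on two generators $s,t$. We view $F$ as its $4$-regular Cayley tree, on which left multiplication acts by isometries. Given a function $\ell\colon F\to[0,\infty)$, let $X_\ell$ be the tree obtained by attaching to each $x\in F$ the path

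$$T_x=\{(x,i): i\in\mathbb Z,\ 0\le i\le\ell(x)\},$$

where $(x,0)$ is identified with $x$. We call $T_x$ the *tooth* at $x$. The *height* of a vertex is $\operatorname{ht}(x,i)=i$, which is its distance to $F$. All degrees in $X_\ell$ are at most $5$. We will use the following evident fact.

$$\text{If }\operatorname{ht}(v)\ge n,\text{ then the ball of radius }n\text{ about }v\text{ lies in the tooth containing }v. \tag{3}$$

## 3. Two lemmas

The first lemma produces scaling maps.

**Lemma 1.** *Suppose that $h\in F$ and $\kappa>0$ satisfy $\ell(hx)=\ell(x)/\kappa$ for all $x\in F$. Then $\kappa\in\operatorname{Sc}(X_\ell)$.*

*Proof.* By hypothesis, the formulas

$$f(x,i)=(hx,\lfloor i/\kappa\rfloor),\qquad g(x,i)=(h^{-1}x,\lfloor\kappa i\rfloor)$$

define maps $X_\ell\to X_\ell$. They send adjacent vertices to vertices a bounded distance apart, so they are Lipschitz. The composites $gf$ and $fg$ move points by at most $1+\kappa$ and $1+1/\kappa$ respectively. Hence $f$ is a quasi-isometry.

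Consider a nonempty interval $I=\{(hx,j):m\le j\le n\}$ in a tooth. Its preimage consists of the vertices $(x,i)$ with $i$ in the real interval

$$[\kappa m,\ \kappa(n+1))\ \cap\ [0,\ell(x)].$$

Since $\kappa n\le\ell(x)$, this real interval has length between $\kappa(|I|-1)$ and $\kappa|I|$. The number of integers in it differs from its length by at most $1$. Thus

$$\bigl|\,|f^{-1}(I)|-\kappa|I|\,\bigr|\le\kappa+1. \tag{4}$$

Now partition a finite set $S\subset X_\ell$ into maximal intervals in teeth, and put $P=S\cap F$. Exactly $|P|$ of these intervals start at height $0$. Each of the others has a tooth edge leaving $S$ directly below it. The set $P$ spans at most $|P|$ edges of the tree $F$, so at least $4|P|-2|P|\ge|P|$ edges of $F$ leave $S$. There are therefore at most $e(S)$ intervals in all. Summing (4) over them gives (2) with $C=\kappa+1$. ∎

The second lemma shows that the scaling factor can be read off from the lengths of the teeth. It holds for every function $\ell$.

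**Lemma 2.** *Let $f$ be a $\kappa$-scaling quasi-isometry of $X_\ell$, with coarse inverse $g$. There is a constant $L$ such that, for every $b\in F$ with $\ell(b)\ge L$, some $a\in F$ satisfies*

$$|\ell(a)-\kappa\,\ell(b)|\le L\qquad\text{and}\qquad d(a,g(b))\le L.$$

*Proof.* Fix an integer $K\ge1$ such that $f$ and $g$ are $K$-Lipschitz and at most $K$-to-one, and $fg$ and $gf$ move points by at most $K$. Below, $O(1)$ denotes a quantity bounded independently of $b$.

*Step 1: a bound on heights.* Choose an integer $r\ge1$ with $3^r>K(2Kr+1)$. For $x\in F$, the $r$-ball about $x$ has at least $3^r$ vertices, and $f$ maps it into the $Kr$-ball about $f(x)$. The latter ball therefore has more than $2Kr+1$ vertices, so it does not lie in a tooth. By (3), $\operatorname{ht}(f(x))<Kr$. The same argument applies to $g$. Since any vertex $v$ is at distance $\operatorname{ht}(v)$ from $F$, we obtain

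$$\operatorname{ht}(f(v))<K(\operatorname{ht}(v)+r),\qquad \operatorname{ht}(g(v))<K(\operatorname{ht}(v)+r). \tag{5}$$

*Step 2: counting the preimage of a tooth.* Put $c=K^2+K$ and $R=K(c+r)$. Given $b\in F$ with $\ell(b)\ge R$, define

$$y=(b,R),\qquad S=\{v\in T_b:\operatorname{ht}(v)\ge R\},\qquad A=f^{-1}(S).$$

Write $g(y)=(a,j)$. We show that this $a$ works. By (5) we have $j<K(R+r)$, so

$$d(a,g(b))\le j+d(g(y),g(b))\le j+KR=O(1).$$

Since $e(S)=1$, the scaling condition (2) gives

$$|A|=\kappa\,\ell(b)+O(1). \tag{6}$$

It remains to show that $|A|=\ell(a)+O(1)$ when $\ell(b)$ is large.

*Step 3: the preimage is almost all of $T_a$.* If $v\in A$, then $\operatorname{ht}(f(v))\ge K(c+r)$, so $\operatorname{ht}(v)>c$ by (5). In particular, $A$ is disjoint from $F$.

Call $v\in A$ an *exit* if it has a neighbour $w\notin A$. In that case the geodesic from $f(v)\in S$ to $f(w)\notin S$ passes through $y$, so $d(f(v),y)\le K$. Hence

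$$d(v,g(y))\le d(v,gf(v))+K\,d(f(v),y)\le c.$$

Since $\operatorname{ht}(v)>c$, fact (3) puts $v$ and $g(y)=(a,j)$ in the same tooth. Thus *every exit lies in $T_a$, at height at most $j+c$.*

Start at any vertex of $A$ and walk down its tooth. We meet an exit before reaching $F$, so this tooth is $T_a$. Hence $A\subset T_a$.

If $\ell(b)$ is large enough, (6) gives $|A|>j+c+1$, so $A$ contains a vertex of $T_a$ above height $j+c$. There are no exits above that height, so $A$ contains every vertex of $T_a$ above that height. Since $j+c=O(1)$, we conclude that $|A|=\ell(a)+O(1)$. ∎

## 4. Proof of the theorem

Suppose first that $\Gamma\ne\{1\}$. The elements $t^nst^{-n}$, for $n\ge0$, freely generate a subgroup $H\le F$, because no letter $s^{\pm1}$ cancels in a reduced word in them. Since $\Gamma$ is countable, there is a surjective homomorphism $\varphi\colon H\to\Gamma$. Set

$$\ell(x)=\begin{cases}\varphi(x)&\text{if }x\in H,\\ 0&\text{if }x\in F\setminus H.\end{cases}$$

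**The inclusion $\Gamma\subset\operatorname{Sc}(X_\ell)$.** Given $\kappa\in\Gamma$, choose $h\in H$ with $\varphi(h)=1/\kappa$. Then $\ell(hx)=\ell(x)/\kappa$ for all $x\in F$, and Lemma 1 applies.

**The inclusion $\operatorname{Sc}(X_\ell)\subset\Gamma$.** Let $f$ be a $\kappa$-scaling quasi-isometry, with a $K$-Lipschitz coarse inverse $g$. Choose $h\in H$ with $\lambda=\varphi(h)>1$. For all large $n$, Lemma 2 applied to $b=h^n$ gives $a_n\in F$ with

$$|\ell(a_n)-\kappa\lambda^n|\le L,\qquad d(a_n,g(h^n))\le L.$$

By the first inequality, for large $n$ we have $\ell(a_n)>0$, and hence $a_n\in H$. It also shows that the numbers

$$\rho_n=\varphi(a_n)\,\lambda^{-n}\in\Gamma$$

converge to $\kappa$. By the second inequality,

$$d(a_n,a_{n+1})\le 2L+K\,d(1,h),$$

so the elements $a_n^{-1}a_{n+1}$ range over a finite subset of $H$. Therefore the quotients

$$\rho_{n+1}/\rho_n=\varphi(a_n^{-1}a_{n+1})/\lambda$$

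take only finitely many values. They converge to $1$, so they are eventually equal to $1$. Thus $(\rho_n)$ is eventually constant, and its limit $\kappa$ lies in $\Gamma$.

**The trivial group.** If $\Gamma=\{1\}$, put $\ell(s^n)=n!$ for $n\ge1$, and $\ell=0$ elsewhere. The identity map is $1$-scaling. Conversely, if $\kappa\in\operatorname{Sc}(X_\ell)$, then Lemma 2 applied to $b=s^n$ gives $a_n\in F$ with $\ell(a_n)/n!\to\kappa$. Each ratio $\ell(a_n)/n!$ is equal to $1$, at most $1/n$, or at least $n+1$. Since $0<\kappa<\infty$, this forces $\kappa=1$.

**Amenability.** In both cases $\ell$ is unbounded. The sets $T_x\setminus\{x\}$ are then arbitrarily large and have at most one boundary edge, so they contain a Følner sequence.

We now have an infinite amenable tree $X_\ell$ with degrees at most $5$ and $\operatorname{Sc}(X_\ell)=\Gamma$. This already proves Levitin's theorem.

**Reduction to degree 3.** We use the classical first-child/next-sibling construction [K, §2.3.2]. Root $X_\ell$ and order the children of each vertex. Form a new graph $X$ on the same vertex set by joining each vertex to its first child and to its next sibling, when these exist. Every vertex other than the root has exactly one neighbour preceding it in breadth-first order, so $X$ is a tree. Its degrees are at most $3$.

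A new edge has length at most $2$ in the old metric, and an old edge has length at most $5$ in the new one. So the two metrics have the same quasi-isometries, and $\partial_rS$ for either metric is contained in $\partial_{5r}S$ for the other. Hence $X$ is amenable, and definition (1) gives $\operatorname{Sc}(X)=\operatorname{Sc}(X_\ell)=\Gamma$. ∎

**Remark.** Some restriction on $\Gamma$ is necessary: there are only $2^{\aleph_0}$ connected bounded-degree graphs up to isomorphism, whereas $\mathbb R_{>0}$ has $2^{2^{\aleph_0}}$ subgroups. Like Levitin's spaces, our trees are not Cayley graphs. We do not address the question of Genevois and Tessera about which scaling groups occur for finitely generated groups.
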